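\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of heat kernel bounds for singular kernels]
{A short proof of the heat kernel bounds for nonlocal operators with singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J76; Secondary 35K08}
\keywords{Markov jump process, heat kernel, singular jump measure}

\begin{document}

\begin{abstract}
We give a short proof of the sharp two-sided heat kernel estimate for symmetric
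processes in $\Rd$ that jump parallel to the coordinate axes with an intensity
comparable to the $\alpha$-stable one. The lower bound is due to Xu, the upper
bound to Kassmann, Kim and Kumagai. We obtain the upper bound from a single
expansion in the large jumps, and the lower bound from a differential inequality
for local geometric means.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Aronson \cite{Aro68}, the heat kernel of a uniformly elliptic
operator in divergence form obeys Gaussian bounds, however rough its coefficients
are. Bass and Levin \cite{BaLe02} and Chen and Kumagai \cite{ChKu03} found the
counterpart for jump processes: a symmetric jump kernel comparable to
$|x-y|^{-d-\alpha}$ produces a heat kernel comparable to that of the isotropic
$\alpha$-stable process. This note concerns the case in which the model process
consists of $d$ independent one-dimensional stable processes. Its jump measure is
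carried by the coordinate axes and, for $d\ge2$, has no density.

\medskip

Fix $d\ge1$, $\alpha\in(0,2)$ and $\Lambda\ge1$, and let $e_1,\dots,e_d$ be the
standard basis of $\Rd$. Suppose that the functions $(x,h)\mapsto J(x,x+he_i)$ are
measurable and satisfy
\begin{equation}\label{eq:J}
\Lambda^{-1}|h|^{-1-\alpha}\le J(x,x+he_i)\le\Lambda|h|^{-1-\alpha}
\qquad(x\in\Rd,\ h\ne0,\ 1\le i\le d).
\end{equation}
Consider the form
\[
\cE(u,v)=\sum_{i=1}^d\int_\Rd\int_\R\big(u(x+he_i)-u(x)\big)
\big(v(x+he_i)-v(x)\big)J(x,x+he_i)\dd h\dd x
\]
on $D=\{u\in L^2(\Rd):\cE(u,u)<\infty\}$. Symmetrizing $J$ changes neither $\cE$
nor \eqref{eq:J}, so we assume $J(x,y)=J(y,x)$. The pair $(\cE,D)$ is a regular
Dirichlet form, and its semigroup $(P_t)$ has a continuous kernel $p_t(x,y)$, see
\cite{Xu13}. We prove the following result, which is \cite[Theorem 1.1]{KKK22}.

\begin{theorem}\label{thm:main}
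There is a constant $C=C(d,\alpha,\Lambda)\ge1$ such that, for all $t>0$ and
$x,y\in\Rd$,
\[
C^{-1}t^{-d/\alpha}\prod_{i=1}^d\Big(1\wedge\frac{t^{1/\alpha}}{|x^i-y^i|}\Big)^{1+\alpha}
\le p_t(x,y)\le
Ct^{-d/\alpha}\prod_{i=1}^d\Big(1\wedge\frac{t^{1/\alpha}}{|x^i-y^i|}\Big)^{1+\alpha}.
\]
\end{theorem}

Xu \cite{Xu13} proved the lower bound, and an upper bound with exponent $\alpha/3$
in place of $1+\alpha$. Kassmann, Kim and Kumagai \cite{KKK22} reached the sharp
exponent by a double induction, which raises the exponents in small increments,
one coordinate after another. Each increment rests on an analysis of exit
positions over a dyadic decomposition of $\Rd$. Their scheme was later adapted to
other singular processes by Kim and Wang \cite{KiWa20} and by Kang and Kassmann
\cite{KaKa21}. We know of no other proof of the sharp upper bound.

\medskip

The proof below needs no iteration of exponents, no stopping times and no
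distinction of cases for $x-y$. Let $W$ be convolution with the expected profile
at time $1$. For the upper bound we expand $P_1$ according to the number $n$ of
jumps longer than $1$. Between these jumps the process follows a truncated
semigroup, and one of the $n+1$ waiting times is at least $1/(n+1)$. That stretch
alone has a kernel dominated by $W$. All other factors, including the singular
jumps, preserve this domination up to a constant, and the $1/n!$ in the expansion
makes the series converge. For the lower bound we observe that the local geometric
means of a positive solution form a supersolution of a translation invariant jump
equation. This removes the need for Poincar\'e inequalities and H\"older estimates.

No estimate from \cite{Xu13} or \cite{KKK22} is used. We prove both bounds almost
everywhere, and the continuity of $p_t$ serves only to extend them to all points.
We quote three general results, all stated in Section~\ref{sec:aux}: Nash's
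on-diagonal bound, a criterion for conservativeness, and the Dyson--Phillips
series.

\medskip

The ingredients have a history. Separating small from large jumps goes back to
Meyer \cite{Mey75} and is a standard tool for heat kernels, see
\cite{BBCK09,BGK09}. There the first large jump is estimated by the supremum of
the jump density, which is not available here. For L\'evy processes, sums over the
number of large jumps are commonly controlled by convolution inequalities like the
one in Lemma~\ref{lem:w}, see for example \cite{KaSz17}. The truncated semigroup is
estimated by the method of Davies \cite{Dav87} and Carlen, Kusuoka and Stroock
\cite{CKS87}. Averaging the logarithm of a solution is Nash's idea
\cite{Nas58,FaSt86}, used for jump processes in \cite{BBCK09} among other works.
Exchanging one coordinate at a time is familiar from the Efron--Stein inequality
\cite{EfSt81}. What we believe to be new is the treatment of the series for
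singular, non-translation invariant kernels in Section~\ref{sec:upper}, and the two
ways in which Lemma~\ref{lem:log} is exploited in Section~\ref{sec:lower}.

\medskip

Section~\ref{sec:prelim} reduces Theorem~\ref{thm:main} to two statements at fixed
times and collects the tools. Sections~\ref{sec:upper} and~\ref{sec:lower} prove
these statements. The appendix contains a proof of the standard bound for the
truncated semigroup.

\section{Strategy of the proof and auxiliary results}\label{sec:prelim}

\emph{Notation.} The letters $c$ and $C$ denote positive constants that depend only
on $d,\alpha,\Lambda$ and may change from line to line. We write $(\cdot,\cdot)$ for
the inner product of $L^2=L^2(\Rd)$. For bounded operators on $L^2$, the relation
$S\le S'$ means that $Sf\le S'f$ almost everywhere whenever $f\ge0$. It is preserved
by taking adjoints, and by multiplying on either side by an operator $\ge0$. For
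integral operators it is equivalent to the inequality between the kernels almost
everywhere.

\subsection{Strategy of the proof}

Put
\[
\omega(h)=(1+|h|)^{-1-\alpha},\qquad w(x)=\prod_{i=1}^d\omega(x^i),\qquad
A_if(x)=\int_\R\omega(h)f(x+he_i)\dd h .
\]
The operators $A_i$ are bounded and symmetric, and they commute. Their product
$W=A_1\cdots A_d$ has the kernel $w(x-y)$. We will prove two operator inequalities.

\begin{theorem}\label{thm:upper}
$P_1\le CW$.
\end{theorem}

\begin{theorem}\label{thm:lower}
$P_{2d+4}\ge cW$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r>0$ the kernel $r^{1+\alpha}J(rx,ry)$ satisfies \eqref{eq:J} with the same
$\Lambda$. By a change of variables, its heat kernel at time $s$ is
$r^dp_{r^\alpha s}(rx,ry)$. Theorem~\ref{thm:upper} with $r^\alpha=t$ therefore gives
\begin{equation}\label{eq:scaled}
p_t(x,y)\le Ct^{-d/\alpha}w\big(t^{-1/\alpha}(x-y)\big).
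\end{equation}
Theorem~\ref{thm:lower} with $r^\alpha=t/(2d+4)$ gives the reverse inequality with
$c$ in place of $C$. Both hold almost everywhere, hence everywhere by continuity.
Finally, $\omega(h)$ is comparable to $(1\wedge|h|^{-1})^{1+\alpha}$.
\end{proof}

\subsection{Auxiliary results}\label{sec:aux}

Two properties of the profile $w$ will be needed.

\begin{lemma}\label{lem:w}
\textup{(i)} $w(x+z)\le(1+|z|)^{d(1+\alpha)}w(x)$ for all $x,z\in\Rd$.

\textup{(ii)} $A_iW=WA_i\le CW$ for $1\le i\le d$.
\end{lemma}

\begin{proof}
Part (i) follows from $1+|x^i|\le(1+|x^i+z^i|)(1+|z|)$. For (ii), one of $|h|$ and
$|r-h|$ is at least $|r|/2$, so
$\omega(h)\omega(r-h)\le2^{1+\alpha}\omega(r)\big(\omega(h)+\omega(r-h)\big)$.
Integrating in $h$ gives $\omega*\omega\le C\omega$, that is, $A_i^2\le CA_i$.
\end{proof}

\begin{proposition}\label{prop:basic}
For every $t>0$ we have $\|P_t\|_{L^1\to L^\infty}\le Ct^{-d/\alpha}$ and $P_t1=1$.
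\end{proposition}

\begin{proof}
By \eqref{eq:J} and Plancherel's theorem,
$\cE(u,u)\ge c\int|\xi|^\alpha|\hat u(\xi)|^2\dd\xi$. Splitting the frequencies at
$|\xi|=\rho$ gives $\|u\|_2^2\le C\rho^d\|u\|_1^2+C\rho^{-\alpha}\cE(u,u)$. The best
choice of $\rho$ yields
\[
\|u\|_2^{2+2\alpha/d}\le C\,\cE(u,u)\,\|u\|_1^{2\alpha/d}\qquad(u\in D\cap L^1).
\]
For any symmetric Dirichlet form this inequality implies the first assertion
\cite[Theorem 2.1]{CKS87}.

The second assertion is an instance of the volume growth criterion of \cite{GHM12}.
On $\Rd$ that criterion states that a regular Dirichlet form of pure jump type,
without killing, is conservative if its jump measure $j(x,\mathrm dy)\dd x$ satisfies
$\sup_x\int(1\wedge|x-y|^2)\,j(x,\mathrm dy)<\infty$. This condition follows from
\eqref{eq:J}.
\end{proof}

The large jumps are described by the operator
\[
Kf(x)=2\sum_{i=1}^d\int_{|h|>1}f(x+he_i)J(x,x+he_i)\dd h .
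\]
It is symmetric, and $0\le K\le C\sum_iA_i$ by \eqref{eq:J}. In particular, $K$ is
bounded on $L^2$. For $u,v\in D$ set $\cE^0(u,v)=\cE(u,v)+(Ku,v)$. Expanding the part
$|h|>1$ of $\cE$, we find
\begin{equation}\label{eq:E0}
\begin{split}
\cE^0(u,v)={}&\sum_{i=1}^d\int_\Rd\int_{|h|\le1}\big(u(x+he_i)-u(x)\big)
\big(v(x+he_i)-v(x)\big)J(x,x+he_i)\dd h\dd x\\
&+\int_\Rd uv\,K1\dd x .
\end{split}
\end{equation}
So $(\cE^0,D)$ is a Dirichlet form. Its semigroup $(Q_t)$ is symmetric and
sub-Markovian, and corresponds to the process killed at its first large jump. The
generator of $(P_t)$ is that of $(Q_t)$ plus the bounded operator $K$. Hence the
Dyson--Phillips series \cite[Theorem III.1.10]{EnNa00} gives
\begin{equation}\label{eq:dyson}
P_t=Q_t+\sum_{n=1}^\infty\int_{\Delta_n(t)}Q_{s_0}KQ_{s_1}K\cdots KQ_{s_n}\dd s_1\cdots\mathrm ds_n .
\end{equation}
Here $\Delta_n(t)$ is the simplex $s_0,\dots,s_n>0$, $s_0+\dots+s_n=t$, which has
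volume $t^n/n!$. The integrals are strong integrals and the series converges in
norm. All terms are $\ge0$, so $Q_t\le P_t$. Consequently $Q_t$ has a kernel
$q_t(x,y)\le Ct^{-d/\alpha}$.

\begin{lemma}\label{lem:davies}
For $0<t\le1$ and almost all $(x,y)$,
\[
q_t(x,y)\le C\,t^{-d/\alpha}\,t^{|x-y|/6}\,e^{-|x-y|}.
\]
\end{lemma}

Bounds of this type are routine for jumps of bounded length, cf.\
\cite[Theorem 3.25]{CKS87}, and they do not depend on the directions of the jumps.
A complete proof is in the appendix.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

\begin{lemma}\label{lem:absorb}
There is $C_0=C_0(d,\alpha,\Lambda)$ such that, for $0<s\le1$,
\begin{enumerate}
\item[(i)] $Q_s\le C_0s^{-d/\alpha}W$;
\item[(ii)] $SW\le C_0W$ and $WS\le C_0W$, both for $S=K$ and for $S=Q_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:davies}, because $e^{-|x|}\le Cw(x)$. For $S=K$,
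part (ii) follows from $K\le C\sum_iA_i$ and Lemma~\ref{lem:w}(ii).

Now let $S=Q_s$. Lemma~\ref{lem:davies} shows that $q_s(x,z)\le Ce^{-|x-z|}$ when
$|x-z|\ge6d/\alpha$. For the remaining $z$ we use $\int q_s(x,z)\dd z\le1$. Together
with Lemma~\ref{lem:w}(i) this gives, for almost every $x$ and all $y$,
\[
\int q_s(x,z)w(z-y)\dd z\le w(x-y)\int q_s(x,z)(1+|x-z|)^{d(1+\alpha)}\dd z\le Cw(x-y).
\]
Thus $Q_sW\le CW$. Taking adjoints gives $WQ_s\le CW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $s_0+\dots+s_n=1$, then $s_k\ge1/(n+1)$ for some $k$. Estimate the factor
$Q_{s_k}$ by Lemma~\ref{lem:absorb}(i). Then absorb the other $2n$ factors into $W$
one at a time, from the inside out, by Lemma~\ref{lem:absorb}(ii). The result is
\[
Q_{s_0}KQ_{s_1}K\cdots KQ_{s_n}\le C_0^{2n+1}(n+1)^{d/\alpha}\,W .
\]
By \eqref{eq:dyson},
\[
P_1\le\sum_{n=0}^\infty\frac{C_0^{2n+1}(n+1)^{d/\alpha}}{n!}\,W=CW. \qedhere
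\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $y\in\Rd$, and let $f\in L^2$ be a probability density supported in the ball
$B(y,1)$. The upper bound \eqref{eq:scaled} is now established. It gives
$P_tf\le Cw(\cdot-y)$ for $1\le t\le2$. Since $\int P_tf=1$ by
Proposition~\ref{prop:basic} and $w$ is integrable, there is $R=R(d,\alpha,\Lambda)$
such that
\begin{equation}\label{eq:mass}
\int_{B(y,R)}P_tf\dd z\ge\frac12\qquad(1\le t\le2).
\end{equation}
Fix $\zeta\in C_c^\infty(\R)$, depending only on $R$, with $\zeta\ge0$,
$\int\zeta^2=1$ and $\zeta>0$ on $[-R-1,R+1]$. For $a\in\Rd$, $t\ge1$ and
$0<\eps<1$ put
\[
\phi_a(z)=\prod_{i=1}^d\zeta(z^i-a^i)^2,\qquad u_t=P_tf+\eps,\qquad
g_t(a)=\exp\Big(\int_\Rd\phi_a\log u_t\dd z\Big).
\]
So $g_t(a)$ is the geometric mean of $u_t$ with respect to the probability density
$\phi_a$. Note that $\eps\le u_t\le C$. No constant below depends on $y$, $f$, $a$
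or $\eps$.

\begin{lemma}\label{lem:log}
For $t\ge1$ and $a\in\Rd$,
\[
\partial_t\log g_t(a)\ge-C+c\sum_{i=1}^d\int_\Rd\phi_a\frac{A_iu_t}{u_t}\dd z .
\]
\end{lemma}

\begin{proof}
The map $t\mapsto P_tf$ is $C^1$ from $(0,\infty)$ to $L^2$. Moreover
$\phi_a/u_t\in D$, because $\phi_a,P_tf\in D$, $\phi_a$ is bounded and $u_t\ge\eps$.
Hence $\partial_t\log g_t(a)=-\cE(P_tf,\phi_a/u_t)$. Write $u,\phi$ for the values
of $u_t,\phi_a$ at $z$, and $u',\phi'$ for their values at $z+he_i$. Then
\[
-(u'-u)\Big(\frac{\phi'}{u'}-\frac{\phi}{u}\Big)=N-\big(\sqrt{\phi'}-\sqrt\phi\big)^2,
\qquad N:=\phi\frac{u'}{u}+\phi'\frac{u}{u'}-2\sqrt{\phi\phi'} .
\]
We have $N\ge0$, $N\ge\phi u'/u-\phi-\phi'$ and $J(z,z+he_i)\ge\Lambda^{-1}\omega(h)$.
Therefore
\[
NJ(z,z+he_i)\ge\Lambda^{-1}N\omega(h)\ge\Lambda^{-1}\big(\phi u'/u-\phi-\phi'\big)\omega(h).
\]
Integrate in $h$ and $z$ and sum over $i$. The claim follows, since
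$\cE(\sqrt{\phi_a},\sqrt{\phi_a})\le C$ and
$\iint(\phi+\phi')\omega(h)\dd h\dd z=2\|\omega\|_1$.
\end{proof}

We apply Lemma~\ref{lem:log} twice: first to create positivity near $y$, then to
spread it.

\begin{lemma}\label{lem:near}
$g_2(a)\ge c$ for all $a\in B(y,1)$.
\end{lemma}

\begin{proof}
Let $1\le t\le2$ and write $u=u_t$. Take independent random points $Z_0$ and $Z_d$
with density $\phi_a$. Let $Z_i$ have the first $i$ coordinates of $Z_d$ and the last
$d-i$ coordinates of $Z_0$. Since $\phi_a$ is a product, every $Z_i$ has density
$\phi_a$. Given $Z_{i-1}=z$, we have $Z_i=z+He_i$, where $H$ has the density
$h\mapsto\zeta(z^i+h-a^i)^2$. For $z$ in the support of $\phi_a$ this density is at
most $C\omega(h)$, because $\zeta$ is bounded and has compact support. Hence
\[
C\sum_{i=1}^d\int\phi_a\frac{A_iu}{u}\dd z
\ge\E\sum_{i=1}^d\frac{u(Z_i)}{u(Z_{i-1})}
\ge\E\bigg[\Big(\frac{u(Z_d)}{u(Z_0)}\Big)^{1/d}\bigg]
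\ge g_t(a)^{-1/d}\int\phi_a\,u^{1/d}\dd z .
\]
The second step is the inequality of arithmetic and geometric means. The third uses
independence and Jensen's inequality $\E[u(Z_0)^{-1/d}]\ge g_t(a)^{-1/d}$.

Since $u\le C$, we have $u^{1/d}\ge cu\ge cP_tf$. Also $\phi_a\ge c$ on $B(y,R)$. By
\eqref{eq:mass}, the last integral is therefore at least $c$. Now
Lemma~\ref{lem:log} shows that the positive function $\gamma(t)=g_t(a)^{1/d}$
satisfies $\gamma'\ge-C\gamma+c$ on $[1,2]$. It follows that $\gamma(2)\ge c$.
\end{proof}

\begin{lemma}\label{lem:far}
$g_{d+2}(a)\ge c\,w(a-y)$ for all $a\in\Rd$.
\end{lemma}

\begin{proof}
By Jensen's inequality,
\[
\int\phi_a(z)\frac{u_t(z+he_i)}{u_t(z)}\dd z\ge\frac{g_t(a+he_i)}{g_t(a)} .
\]
Multiply by $\omega(h)$, integrate in $h$ and insert the result in
Lemma~\ref{lem:log}. This gives
\begin{equation}\label{eq:super}
\partial_tg_t\ge-Cg_t+c\sum_{i=1}^dA_ig_t\qquad(t\ge1).
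\end{equation}
With this $C$, the function $e^{Ct}g_t$ is non-decreasing in $t$. Thus, for each $i$,
\[
e^{C(t+1)}g_{t+1}\ge c\int_t^{t+1}A_i\big(e^{Cs}g_s\big)\dd s\ge c\,e^{Ct}A_ig_t .
\]
Using this for $i=1,\dots,d$ in turn, we obtain $g_{d+2}\ge cWg_2$. By
Lemma~\ref{lem:near} and Lemma~\ref{lem:w}(i),
\[
Wg_2(a)\ge c\int_{B(y,1)}w(a-b)\dd b\ge c\,w(a-y). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $T=d+2$. Let $x\in\Rd$, let $\tilde f\in L^2$ be a probability density supported
in $B(x,1)$, and define $\tilde u_t,\tilde g_t$ from $\tilde f$ as above. Jensen's
inequality and Lemma~\ref{lem:far}, applied to $f$ and to $\tilde f$, give
\[
\int\phi_x\,u_T\,\tilde u_T\dd z\ge g_T(x)\,\tilde g_T(x)\ge c\,w(x-y)\,w(0).
\]
Let $\eps\to0$. Since $\phi_x\le C$ and $w(0)=1$, we get
\[
(P_{2T}f,\tilde f)=(P_Tf,P_T\tilde f)\ge c\,w(x-y).
\]
Finally, take for $f$ and $\tilde f$ the uniform densities on balls shrinking to $y$
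and $x$. By Lebesgue's differentiation theorem, $p_{2T}(x,y)\ge c\,w(x-y)$ for almost
all $(x,y)$.
\end{proof}

\section{Appendix}

We prove Lemma~\ref{lem:davies} by Davies' method, in a variant of the iteration in
\cite{CKS87}.

\begin{proof}[Proof of Lemma~\ref{lem:davies}]
Let $\lambda\ge1$, and let $\psi$ be bounded and $\lambda$-Lipschitz. Consider the
semigroup $Q^\psi_tf=e^\psi Q_t(e^{-\psi}f)$. Throughout,
$0\le f\in L^2\cap L^\infty$ and $r\ge2$.

\smallskip
\emph{Step 1: a bound in $L^r$.} Put $u=Q_t(e^{-\psi}f)$ and $v=e^\psi u$. The
function $u$ is bounded and lies in $D$, so $e^{r\psi}u^{r-1}\in D$ and
\[
\frac{\mathrm d}{\mathrm dt}\|v\|_r^r=-r\,\cE^0\big(u,e^{r\psi}u^{r-1}\big).
\]
The last term of \eqref{eq:E0} is non-negative here. In the first term, the product
of differences at the points $x$ and $y=x+he_i$ equals
\[
I=(a-e^\delta b)(a^{r-1}-e^{-\delta}b^{r-1}),\qquad
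a=v(x),\quad b=v(y),\quad\delta=\psi(x)-\psi(y).
\]
We claim that $I\ge-2r\delta^2e^{2|\delta|}(a^r+b^r)$. Exchanging $x$ and $y$ if
necessary, assume $\delta\ge0$. If $I<0$, then the first factor is negative and the
second is positive, which forces $e^{-\delta}a<b<e^\delta a$. In that case
\[
-I\le(e^{2\delta}-1)\,a\cdot(1-e^{-r\delta})\,a^{r-1}\le2r\delta^2e^{2\delta}a^r ,
\]
and the claim follows. For $|h|\le1$ we have $\delta^2e^{2|\delta|}\le e^{3\lambda}h^2$.
By \eqref{eq:J}, we conclude that
$\frac{\mathrm d}{\mathrm dt}\|v\|_r^r\le Cr^2e^{3\lambda}\|v\|_r^r$. Hence
\begin{equation}\label{eq:Lr}
\|Q_t^\psi f\|_r\le\exp\big(Cre^{3\lambda}t\big)\|f\|_r .
\end{equation}

\smallskip
\emph{Step 2: from $L^r$ to $L^{2r}$.} The Cauchy--Schwarz inequality gives
$(Q_t^\psi f)^2\le Q_t^{2\psi}f\cdot Q_tf$. Jensen's inequality gives
$Q_tf\le(Q_t(f^r))^{1/r}\le(Ct^{-d/\alpha})^{1/r}\|f\|_r$. With \eqref{eq:Lr} for
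$2\psi$ we obtain
\begin{equation}\label{eq:double}
\|Q_t^\psi f\|_{2r}\le\big(Ct^{-d/\alpha}\big)^{1/(2r)}\exp\big(Cre^{6\lambda}t\big)\|f\|_r .
\end{equation}

\smallskip
\emph{Step 3: from $L^2$ to $L^\infty$.} Apply \eqref{eq:double} successively for
$k=1,2,\dots$, with exponent $r=2^k$ and time $t_k=3\cdot4^{-k}t$. We have
$\sum_kt_k=t$, $\sum_k2^kt_k=3t$, $\sum_k2^{-k-1}=1/2$ and $\sum_kk2^{-k}<\infty$.
Therefore
\[
\limsup_{n\to\infty}\big\|Q^\psi_{t_1+\dots+t_n}f\big\|_{2^{n+1}}
\le M:=Ct^{-d/(2\alpha)}\exp\big(Ce^{6\lambda}t\big)\|f\|_2 .
\]
Since $Q^\psi_{t_1+\dots+t_n}f\to Q_t^\psi f$ in $L^2$, H\"older's inequality gives
$\int_EQ_t^\psi f\le M|E|$ for every set $E$ of finite measure. Thus
$\|Q_t^\psi f\|_\infty\le M$.

\smallskip
\emph{Step 4: choice of $\psi$.} The adjoint of $Q_t^\psi$ is $Q_t^{-\psi}$, so Step 3
also bounds $Q_t^\psi$ from $L^1$ to $L^2$. Composing the two bounds at time $t/2$
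yields
\[
q_t(x,y)\le Ct^{-d/\alpha}\exp\big(Ce^{6\lambda}t-\psi(x)+\psi(y)\big)
\qquad\text{for almost all }(x,y).
\]
Use this for the countably many functions $\psi=\lambda\,(|\cdot-z|\wedge m)$ with
$z\in\mathbb Q^d$ and $m\in\mathbb N$. Letting $z\to y$ and $m\to\infty$, we get
$q_t(x,y)\le Ct^{-d/\alpha}\exp(Ce^{6\lambda}t-\lambda|x-y|)$ almost everywhere. For
$t\le1$, the choice $\lambda=1+\frac16\log\frac1t$ makes $e^{6\lambda}t=e^6$ and
proves the lemma.
\end{proof}

\begin{thebibliography}{BBCK09}
\small

\bibitem[Aro68]{Aro68} D. G. Aronson, Non-negative solutions of linear parabolic
equations, \emph{Ann. Scuola Norm. Sup. Pisa (3)} 22 (1968), 607--694.

\bibitem[BBCK09]{BBCK09} M. T. Barlow, R. F. Bass, Z.-Q. Chen and M. Kassmann,
Non-local Dirichlet forms and symmetric jump processes, \emph{Trans. Amer. Math.
Soc.} 361 (2009), 1963--1999.

\bibitem[BGK09]{BGK09} M. T. Barlow, A. Grigor'yan and T. Kumagai, Heat kernel upper
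bounds for jump processes and the first exit time, \emph{J. Reine Angew. Math.} 626
(2009), 135--157.

\bibitem[BL02]{BaLe02} R. F. Bass and D. A. Levin, Transition probabilities for
symmetric jump processes, \emph{Trans. Amer. Math. Soc.} 354 (2002), 2933--2953.

\bibitem[CKS87]{CKS87} E. A. Carlen, S. Kusuoka and D. W. Stroock, Upper bounds for
symmetric Markov transition functions, \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} 23 (1987), 245--287.

\bibitem[CK03]{ChKu03} Z.-Q. Chen and T. Kumagai, Heat kernel estimates for
stable-like processes on $d$-sets, \emph{Stochastic Process. Appl.} 108 (2003),
27--62.

\bibitem[Dav87]{Dav87} E. B. Davies, Explicit constants for Gaussian upper bounds on
heat kernels, \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem[ES81]{EfSt81} B. Efron and C. Stein, The jackknife estimate of variance,
\emph{Ann. Statist.} 9 (1981), 586--596.

\bibitem[EN00]{EnNa00} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for
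Linear Evolution Equations}, Springer, 2000.

\bibitem[FS86]{FaSt86} E. B. Fabes and D. W. Stroock, A new proof of Moser's
parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech.
Anal.} 96 (1986), 327--338.

\bibitem[GHM12]{GHM12} A. Grigor'yan, X. Huang and J. Masamune, On stochastic
completeness of jump processes, \emph{Math. Z.} 271 (2012), 1211--1239.

\bibitem[KS17]{KaSz17} K. Kaleta and P. Sztonyk, Small-time sharp bounds for kernels
of convolution semigroups, \emph{J. Anal. Math.} 132 (2017), 355--394.

\bibitem[KK21]{KaKa21} J. Kang and M. Kassmann, Heat kernel estimates for Markov
processes of direction-dependent type, arXiv:2106.07282.

\bibitem[KKK22]{KKK22} M. Kassmann, K.-Y. Kim and T. Kumagai, Heat kernel bounds for
nonlocal operators with singular kernels, \emph{J. Math. Pures Appl.} 164 (2022),
1--26; arXiv:1910.04242.

\bibitem[KW20]{KiWa20} K.-Y. Kim and L. Wang, Heat kernel bounds for a large class of
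Markov process with singular jump, arXiv:2006.14111.

\bibitem[Mey75]{Mey75} P.-A. Meyer, Renaissance, recollements, m\'elanges,
ralentissement de processus de Markov, \emph{Ann. Inst. Fourier} 25 (1975), 465--497.

\bibitem[Nas58]{Nas58} J. Nash, Continuity of solutions of parabolic and elliptic
equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem[Xu13]{Xu13} F. Xu, A class of singular symmetric Markov processes,
\emph{Potential Anal.} 38 (2013), 207--232.

\end{thebibliography}

\end{document}
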